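# A short proof of the Kesten–Stigum transition for the Ising antiferromagnet on random regular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coja-Oghlan, Loick, Mezei and Sorkin proved that the quenched and annealed free energies of the Ising antiferromagnet on the random $d$-regular graph agree below the Kesten–Stigum bound and differ above it. We give a short elementary proof of both statements for every $d\ge3$. Below the bound, the plain second moment method works, by Wick's formula and a two-point inequality. Above it, we replace the edges one at a time by weak random fields.

## 1. Introduction

Fix $d\ge3$ and $\beta>0$. Let $\mathbb G$ be a uniformly random simple $d$-regular graph on $n$ vertices, with $dn$ even. Put

$$
Z=\sum_{\sigma\in\{\pm1\}^n}\ \prod_{vw\in E(\mathbb G)}e^{-\beta(1+\sigma_v\sigma_w)/2},
\qquad
\phi=\log2+\frac d2\log\frac{1+e^{-\beta}}2,
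$$

$$
\theta=\frac{1-e^{-\beta}}{1+e^{-\beta}},
\qquad
\beta^*=\log\frac{\sqrt{d-1}+1}{\sqrt{d-1}-1}.
$$

Then $\beta\le\beta^*$ if and only if $(d-1)\theta^2\le1$.

**Theorem.**

(i) *If $\beta\le\beta^*$, then $\lim_{n\to\infty}\frac1n\mathbb E\log Z=\phi$.*

(ii) *If $\beta>\beta^*$, then, with a constant $c_d>0$ depending only on $d$,*

$$
\limsup_{n\to\infty}\frac1n\mathbb E\log Z\le\phi-c_d\,(d-1-\theta^{-2})^3<\phi .
$$

This contains the main theorem of Coja-Oghlan, Loick, Mezei and Sorkin [8, Theorem 1.1]. Their statement concerns the limit $\Phi_d(\beta)=\lim\frac1n\mathbb E\log Z$, which exists for all $\beta$ by [2]. We do not use its existence. The separate Max Cut bound of [8] is not treated here.

### Previous proofs

The proof of (i) in [8] truncates the second moment to graphs on which two Gibbs samples are nearly orthogonal. Justifying the truncation requires sharp first moment asymptotics, a planted model, a coupling with the broadcast process on the tree, and the non-reconstruction theorem of Bleher, Ruiz and Zagrebnov. The proof of (ii) quotes a general variational formula for the free energy of the planted model and expands it by computer algebra.

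Later work gives finer results below $\beta^*$ but keeps the truncation. Fabian and Loick [10] found the limiting distribution of the normalised partition function. Bencs, Huang, Lee, Liu and Regts [3], and independently Chen, Wang and Zhang [7], proved zero-freeness. I know of no earlier proof of (i) that avoids the truncation.

### What is new

**Part (i) needs no truncation.** The second moment is a four-dimensional Gaussian integral. A pointwise bound on the integrand controls it for all $\beta\le\beta^*$ (Lemma 2).

This corrects a statement in the literature. The overview in [3, §2.1] says that the normalised second moment is exponentially large for $\log\frac{\sqrt d+1}{\sqrt d-1}<\beta<\beta^*$. What [8, §2.1] shows in that range is only that an *upper bound* borrowed from the Erdős–Rényi model is exponentially large. By Lemmas 2 and 3, the true ratio in the pairing model is at most polynomial in $n$.

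**Part (ii) needs no planted model or variational formula.** It follows by telescoping one elementary inequality (Lemma 4), which also gives the cubic lower bound on the gap.

### Credit for the tools

Gaussian integrals for spin systems on random regular graphs are classical in physics; see, for example, [1]. A closely related polynomial representation was recently used for the annealed ferromagnet [6]. Galanis, Štefankovič and Vigoda [12] used norm inequalities to control second moments on bipartite regular graphs. Lemma 1 is Bonami's two-point inequality [5], which we prove for completeness.

Section 4 is a stripped-down form of the interpolation method of Guerra [13] and Franz and Leone [11]. The device of leaving some half-edges unmatched appears in [2, 16], and general interpolation bounds for prescribed degrees are proved in [15, 17]. Contucci, Dommers, Giardinà and Starr [9] perturbed the trivial replica symmetric bound to detect the transition on Erdős–Rényi graphs. We borrow these ideas but use none of these results.

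## 2. Setup

Give each vertex $d$ half-edges. Let $H$ be the set of all $2m=dn$ half-edges, and let $M$ be a uniformly random perfect matching of $H$. We use three textbook facts.

**(A) Pairing model** [4, 18]. The multigraph defined by $M$ is simple with probability bounded away from zero as $n\to\infty$. Conditioned on being simple, it is distributed as $\mathbb G$.

**(B) Azuma's inequality for pairings** [18, Theorem 2.19]. Suppose that $f(M)$ changes by at most $c$ whenever two pairs of $M$ exchange partners. Then $\mathbb P(|f-\mathbb Ef|\ge t)\le2\exp(-t^2/(dnc^2))$.

**(C) Wick's formula** [14]. Let $L_a$, $a\in H$, be complex linear forms in a standard real Gaussian vector $g$. Then

$$
\mathbb E_M\prod_{ab\in M}\mathbb E_g[L_aL_b]=\frac1{(2m-1)!!}\,\mathbb E_g\prod_{a\in H}L_a .
$$

There is no complex conjugation here. Both sides are multilinear, so the complex case follows from the real one.

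For $s\in\{\pm1\}^H$ let $\psi(s)=\prod_{ab\in M}(1-\theta s_as_b)$. We regard $\sigma\in\{\pm1\}^n$ as an element of $\{\pm1\}^H$ by giving each half-edge the spin of its vertex. Define

$$
W=2^{-n}\sum_{\sigma\in\{\pm1\}^n}\psi(\sigma).
$$

Since $e^{-\beta(1+x)/2}=\frac{1+e^{-\beta}}2(1-\theta x)$ for $x=\pm1$, we have $Z=e^{n\phi}W$ whenever the multigraph is simple.

The two possible values of an edge factor have ratio $e^\beta$, so (B) applies to $\log W$ with $c=2\beta$. In particular, $\mathbb E|\log W-\mathbb E\log W|=O(\sqrt n)$. By (A), conditioning on simplicity therefore moves the mean of $\log W$ by $O(\sqrt n)$. Hence

$$
\mathbb E\log Z=n\phi+\mathbb E\log W+O(\sqrt n), \tag{1}
$$

where the expectation on the right is over the unconditioned matching. From now on we work only with $W$.

## 3. Below the threshold

Let $\eta$ be a uniform random sign, and let $\|\cdot\|_p$ denote the $L^p$ norm with respect to $\eta$ alone.

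**Lemma 1.** *For real $x,y$ we have $\|x+\eta y\|_d^2\le x^2+(d-1)y^2$.*

*Proof.* We may assume $x\ne0$. The function $h(y)=\mathbb E_\eta|x+\eta y|^d$ is positive, even and $C^2$. By Jensen's inequality,

$$
h''=d(d-1)\,\mathbb E_\eta|x+\eta y|^{d-2}\le d(d-1)\,h^{1-2/d}.
$$

Since $t\mapsto t^{2/d}$ is concave, $(h^{2/d})''\le\frac2d\,h^{2/d-1}h''\le2(d-1)$. Integrate twice from $y=0$. ∎

**Lemma 2.** *If $(d-1)\theta^2\le1$, then $\mathbb EW^2\le2m(m+1)$.*

*Proof.* Let $g=(g_0,g_1,g_2,g_3)$ be a standard Gaussian vector. For $s,t\in\{\pm1\}$ put

$$
L(s,t)=g_0+\theta st\,g_3+i\sqrt\theta\,(sg_1+tg_2).
$$

Then

$$
\mathbb E_g[L(s,t)L(s',t')]=1+\theta^2ss'tt'-\theta ss'-\theta tt'=(1-\theta ss')(1-\theta tt').
$$

So for $\sigma,\tau\in\{\pm1\}^n$, Wick's formula gives

$$
\mathbb E[\psi(\sigma)\psi(\tau)]=\frac1{(2m-1)!!}\,\mathbb E_g\prod_{v=1}^nL(\sigma_v,\tau_v)^d.
$$

The average over $\sigma$ and $\tau$ factorises over the vertices:

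$$
\mathbb EW^2=\frac{\mathbb E_g[P^n]}{(2m-1)!!},\qquad\text{where}\quad P=\frac14\sum_{s,t=\pm1}L(s,t)^d. \tag{2}
$$

We claim that $|P|\le|g|^d$ for every $g\in\mathbb R^4$. With $\eta=st$ we have

$$
|L(s,t)|^2=(g_0+\eta\theta g_3)^2+\theta(g_1+\eta g_2)^2.
$$

Bounding $|P|$ by the average of $|L(s,t)|^d$ and using the triangle inequality in $L^{d/2}$ gives

$$
|P|^{2/d}\le\|g_0+\eta\theta g_3\|_d^2+\theta\,\|g_1+\eta g_2\|_d^2 .
$$

By Lemma 1, the first term is at most $g_0^2+(d-1)\theta^2g_3^2\le g_0^2+g_3^2$. Since the $\ell^d$ norm on $\mathbb R^2$ is at most the $\ell^2$ norm, the second term is

$$
\theta\,2^{-2/d}\bigl(|g_1+g_2|^d+|g_1-g_2|^d\bigr)^{2/d}\le\theta\,2^{1-2/d}(g_1^2+g_2^2).
$$

Now $2^{1-2/d}$ is at most $\sqrt2$ for $d=3,4$ and at most $2$ for $d\ge5$. In both cases $2^{1-2/d}\le\sqrt{d-1}\le1/\theta$. This proves the claim.

Thus $|P|^n\le|g|^{2m}$. Since $|g|^2$ is chi-squared with four degrees of freedom, (2) yields

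$$
\mathbb EW^2\le\frac{4\cdot6\cdots(2m+2)}{(2m-1)!!}=2m(m+1)\,\frac{(2m-2)!!}{(2m-1)!!}\le2m(m+1).\qquad∎
$$

**Lemma 3.** *For every $\beta>0$ we have $\mathbb EW\ge e^{-\beta d/2}/(n+1)$.*

*Proof.* Suppose that $s\in\{\pm1\}^H$ is balanced, meaning that it has $m$ entries of each sign. Wick's formula with $L_a=g_0+i\sqrt\theta\,s_ag_1$ gives

$$
\mathbb E\psi(s)=\frac{\mathbb E_g(g_0^2+\theta g_1^2)^m}{(2m-1)!!}\ge\frac{\mathbb E_g\,g_0^{2m}}{(2m-1)!!}=1 .
$$

At least $2^n/(n+1)$ configurations $\sigma$ have exactly $\lceil n/2\rceil$ plus spins. If $n$ is even, they are balanced. If $n$ is odd, then $d$ is even, and flipping $d/2$ half-edge signs balances them. Each flip changes $\psi$ by a factor $e^{\pm\beta}$. So $\mathbb E\psi(\sigma)\ge e^{-\beta d/2}$ for all these $\sigma$. ∎

**Proof of (i).** By Jensen's inequality and Lemma 2,

$$
\mathbb E\log W\le\tfrac12\log\mathbb EW^2\le O(\log n).
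$$

By the Paley–Zygmund inequality and Lemmas 2 and 3,

$$
\mathbb P\bigl(W\ge\tfrac12\mathbb EW\bigr)\ge\frac{(\mathbb EW)^2}{4\,\mathbb EW^2}=\Omega(n^{-4}).
$$

By (B), the event $\log W\le\mathbb E\log W+n^{2/3}$ fails with probability $e^{-\Omega(n^{1/3})}$. For large $n$ the two events therefore intersect, and so

$$
\mathbb E\log W\ge\log\bigl(\tfrac12\mathbb EW\bigr)-n^{2/3}\ge-O(n^{2/3}).
$$

Hence $\mathbb E\log W=o(n)$, and (i) follows from (1). ∎

## 4. Above the threshold

The next lemma compares adding a random edge with adding two weak random fields. It holds for an arbitrary spin distribution.

**Lemma 4.** *Let $S$ be a nonempty finite set, and let $\langle\cdot\rangle$ denote expectation under any distribution of $\sigma\in\{\pm1\}^S$. Let $a,b\in S$ and $\xi,\xi'\in\{\pm1\}$ be independent and uniform. Let $0<\varepsilon\le1/6$ and $\kappa=1+9\varepsilon^2$, and suppose that $\kappa\varepsilon^4<\theta^2$. Then*

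$$
\mathbb E\log\langle1-\theta\sigma_a\sigma_b\rangle-\mathbb E\log\bigl\langle(1+\varepsilon\xi\sigma_a)(1+\varepsilon\xi'\sigma_b)\bigr\rangle\ \le\ \Delta:=\frac{\kappa^2\varepsilon^4}{2(\theta^2-\kappa\varepsilon^4)} .
$$

*Proof.* Put $x_a=\langle\sigma_a\rangle$, $c_{ab}=\langle\sigma_a\sigma_b\rangle$, $q=\mathbb Ex_a^2$ and $Q=\mathbb Ec_{ab}^2$. For independent copies $\sigma^{(1)},\sigma^{(2)},\dots$ of $\sigma$, let $R_j=\mathbb E_a[\sigma^{(1)}_a\cdots\sigma^{(j)}_a]$. Then

$$
\mathbb Ec_{ab}^j=\langle R_j^2\rangle\ge0\quad(j\ge1),\qquad Q=\langle R_2^2\rangle\ge\langle R_2\rangle^2=q^2 .
$$

For the edge, we obtain

$$
\mathbb E\log(1-\theta c_{ab})=-\sum_{j\ge1}\frac{\theta^j}j\,\mathbb Ec_{ab}^j\le-\frac{\theta^2}2Q. \tag{3}
$$

For the fields, the bracket equals $1+u$, where

$$
u=\varepsilon\xi x_a+\varepsilon\xi'x_b+\varepsilon^2\xi\xi'c_{ab},\qquad|u|\le3\varepsilon\le\tfrac12 .
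$$

Averaging over the signs gives $\mathbb Eu=0$ and

$$
\mathbb Eu^2=2\varepsilon^2q+\varepsilon^4Q,\qquad
\mathbb Eu^3=6\varepsilon^4\,\mathbb E[x_ax_bc_{ab}]=6\varepsilon^4\bigl\langle(\mathbb E_a[x_a\sigma_a])^2\bigr\rangle\ge0 .
$$

For $|u|\le\frac12$ we have $\log(1+u)\ge u-\frac{u^2}2+\frac{u^3}3-\frac{u^4}2$. Since $u^4\le9\varepsilon^2u^2$, it follows that

$$
\mathbb E\log(1+u)\ge-\frac\kappa2\,(2\varepsilon^2q+\varepsilon^4Q). \tag{4}
$$

Subtract (4) from (3) and use $Q\ge q^2$. The difference is at most

$$
\kappa\varepsilon^2q-\tfrac12(\theta^2-\kappa\varepsilon^4)\,q^2,
$$

and the maximum of this quadratic in $q$ is $\Delta$. ∎

**Proof of (ii).** Assume $\theta^2>1/(d-1)$. Let $\varepsilon>0$ be small enough, in terms of $d$ only, for Lemma 4 to apply.

List $H$ in uniformly random order as $a_1,b_1,\dots,a_m,b_m$, so that the pairs $a_jb_j$ form a uniform matching. Let $(\xi_a)_{a\in H}$ be independent uniform signs, independent of the order. Give pair $j$ an edge weight and a field weight:

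$$
e_j(\sigma)=1-\theta\sigma_{a_j}\sigma_{b_j},\qquad
f_j(\sigma)=(1+\varepsilon\xi_{a_j}\sigma_{a_j})(1+\varepsilon\xi_{b_j}\sigma_{b_j}).
$$

The logarithms of these weights are bounded uniformly in $n$. Put $r=\lfloor\sqrt m\rfloor$ and

$$
F_k=\mathbb E\log\Bigl(2^{-n}\sum_\sigma\ \prod_{j\le k}e_j(\sigma)\prod_{j>k+r}f_j(\sigma)\Bigr),\qquad0\le k\le m-r .
$$

Thus the first $k$ pairs are edges, the next $r$ pairs are unused, and the remaining pairs carry fields.

*The endpoints.* Inserting the $r$ missing edge weights shows that

$$
F_{m-r}=\mathbb E\log W+O(r).
$$

If we insert the $r$ missing field weights in $F_0$, every half-edge carries a field, and the sum factorises over the vertices. Hence $F_0=n\,\mathbb E\log(1+w)+O(r)$, where, for independent uniform signs $\xi_1,\dots,\xi_d$,

$$
1+w=\frac12\sum_{s=\pm1}\prod_{i=1}^d(1+\varepsilon\xi_is)=\sum_{\substack{I\subseteq[d]\\|I|\text{ even}}}\varepsilon^{|I|}\prod_{i\in I}\xi_i .
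$$

Here $\mathbb Ew=0$, $\mathbb Ew^2=\binom d2\varepsilon^4+O_d(\varepsilon^8)$ and $|w|=O_d(\varepsilon^2)$. Therefore

$$
\mathbb E\log(1+w)=-\frac{d(d-1)}4\,\varepsilon^4+O_d(\varepsilon^6). \tag{5}
$$

*One step.* Fix $0\le k<m-r$. The products defining $F_k$ and $F_{k+1}$ share the factor

$$
\prod_{j\le k}e_j(\sigma)\prod_{j>k+r+1}f_j(\sigma).
$$

Let $\langle\cdot\rangle$ denote expectation under the distribution of $\sigma$ proportional to this factor. Then

$$
F_{k+1}-F_k=\mathbb E\log\langle e_{k+1}\rangle-\mathbb E\log\langle f_{k+r+1}\rangle .
$$

Condition on the pairs and signs that occur in the shared factor. This fixes $\langle\cdot\rangle$ and the set $S$ of the other $2r+2$ half-edges. Each of $(a_{k+1},b_{k+1})$ and $(a_{k+r+1},b_{k+r+1})$ is now a uniform ordered pair of distinct elements of $S$. The two signs in $f_{k+r+1}$ are still independent and uniform.

A uniform pair of distinct elements of $S$ is within total variation distance $1/|S|$ of two independent uniform elements. Since the logarithms are bounded, Lemma 4 gives

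$$
F_{k+1}-F_k\le\Delta+O(1/r).
$$

*Conclusion.* Summing over $k$ gives

$$
\mathbb E\log W\le n\,\mathbb E\log(1+w)+\frac{dn}2\,\Delta+O(\sqrt n).
$$

Because $\theta^2>1/(d-1)$, we have $\Delta=\varepsilon^4/(2\theta^2)+O_d(\varepsilon^6)$. Put $\delta=d-1-\theta^{-2}\in(0,d)$. By (5), there are $C,\varepsilon_0>0$, depending only on $d$, such that

$$
\limsup_{n\to\infty}\frac1n\mathbb E\log W\le-\frac d4\,\delta\,\varepsilon^4+C\varepsilon^6\qquad(0<\varepsilon\le\varepsilon_0).
$$

Choose $\varepsilon^2=\lambda\delta$ with $\lambda=\min\{d/(8C),\ \varepsilon_0^2/d\}$. The right side is then at most $-d\lambda^2\delta^3/8$. By (1), this proves (ii) with $c_d=d\lambda^2/8$. ∎
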